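\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Construction}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Gl}{\mathbf{Gl}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inh}{\operatorname{inh}}
\newcommand{\rl}[1]{\lVert #1\rVert}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{Universes in toposes without models of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

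\begin{abstract}
In 2004, Streicher asked whether a universe in an elementary topos allows one to construct an internal model of intuitionistic Zermelo--Fraenkel set theory (IZF). We show that it does not. Assuming infinitely many inaccessible cardinals, we construct a topos with an infinite hierarchy of universes in which IZF has no model at all, whether or not the model is related to the universes, well-founded, or standard. The proof rests on a way of lifting universes that, unlike Hofmann--Streicher lifting, needs no universe in the category of sets. We start from the universes of a countable topos, lift them to its Freyd cover, and then lift them again along modified realizability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Universes first appeared as models of set theory: Zermelo's domains~\cite{zermelo} and the universes of the Grothendieck school satisfy all the Zermelo--Fraenkel axioms. B\'enabou~\cite{benabou} and Streicher~\cite{streicher} later axiomatised universes in an elementary topos, keeping the closure properties that matter for type theory and discarding membership. Streicher showed that sheaf and realizability toposes have such universes, given inaccessible cardinals, and left the following question open.
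\begin{quote}\itshape
Can one construct an internal model of $\IZF$ in every topos with a universe?
\end{quote}
Here $\IZF$ is the usual intuitionistic version of $\ZF$, formulated with $\in$-induction and Collection. We answer the question in the negative.

\subsection{From universes to models of set theory}

The known constructions of models assume more than a universe. Joyal and Moerdijk~\cite{jm} impose descent and a collection axiom on small maps. Maschio and Streicher~\cite{ms} and Maschio and Miquel~\cite{mm} build models in large classes of realizability toposes, using the classical set theory of the base. Carneiro~\cite{carneiro} has recently constructed a model of $\ZF$ in type theory with universes and excluded middle, without any choice principle. His model need not be the obvious one: if the hierarchy of well-founded trees fails to satisfy Replacement, he finds a model among its levels.

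In the other direction, Goodman~\cite{goodman} and Friedman and \v{S}\v{c}edrov~\cite{fs} proved that Replacement does not imply Collection intuitionistically. Results of this kind show that a particular structure fails to be a model. They do not exclude a different one, and Carneiro's theorem shows that the distinction matters. Rathjen~\cite{rathjen} has bounded the strength of a type theory with a universe and impredicative propositions, but that theory lacks the unique choice available in every topos.

\subsection{Lifting universes}

Hofmann and Streicher~\cite{hs} lift a universe of sets to presheaves. Gratzer, Shulman and Sterling~\cite{gss} extend this, with its strictness properties, to sheaves. Slattery and Sterling~\cite{ss} relativise it along a fibration so that it can be iterated, and their work is our starting point: once universes are lifted from bases other than $\Set$, one wants to know how much set theory a universe in an arbitrary base provides.

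Each of these liftings begins with a universe in the base. A universe in $\Set$ is already a model of $\ZF$, so to answer Streicher's question we need universes of a different origin.

\subsection{Our contributions}

Our main result is the following. All toposes in this paper have a natural numbers object $N$.

\begin{thm}\label{thm:main}
Suppose that there are infinitely many inaccessible cardinals. There is a topos $\E$ with an infinite hierarchy of universes in the sense of Streicher, each containing $\Omega$ and $N$, such that for no object $I\not\cong0$ does $\E/I$ contain a model of $\IZF$.
\end{thm}

In particular, no construction in the internal logic produces a model of $\IZF$ from any number of universes (Corollary~\ref{cor:free}). The universes of $\E$ are in fact \emph{Grothendieck universes} (Definition~\ref{def:gu}): they satisfy the axioms of $\IZF$ with second-order Replacement in place of Collection.

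The topos comes from a lifting theorem of $\ZFC$. Call a hierarchy \emph{grounded} if membership between the global elements of each universe is externally well-founded.

\begin{thm}\label{thm:lift}
If some small topos has a grounded hierarchy of Grothendieck universes, then there is a topos with a hierarchy of Grothendieck universes whose category of $\neg\neg$-sheaves is equivalent to $\Set$.
\end{thm}

For a free topos, the hypothesis is a single $\Pi^1_1$ sentence. It can therefore hold in a world of sets that has no inaccessible cardinal, and even no $\omega$-model of $\ZF$.

Several ingredients are classical. We use the Freyd cover~\cite{ls}, and the description of modified realizability as a closed subtopos due to van Oosten~\cite{vo97} and Birkedal and van Oosten~\cite{bvo}. Our names for sets are those of Friedman and McCarty~\cite{mccarty84}. We also use McCarty's constructive form of Tennenbaum's theorem~\cite{mccarty88}. The main technical step is Lemma~\ref{lem:key}, which lets us verify Replacement in a modified realizability topos whose base does not satisfy Collection.

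\section{Technical overview}

We fix our definitions here and outline the argument. We use the internal logic of a topos freely.

\subsection{Universes in a topos}

A \emph{universe} in the sense of Streicher~\cite{streicher} is a class of maps that is stable under pullback, contains all monomorphisms, is closed under composition and dependent products, and has a member of which every member is a pullback. A \emph{hierarchy} of universes is an increasing sequence of them in which each contains the map $U\to1$, where $U$ is the base of the generic map of its predecessor.

We construct something stronger. Given an object $V$ with a binary relation $\in$, write $|x|=\{y\in V\mid y\in x\}$, and call a subset of $V$ \emph{small} if it is of the form $|x|$.

\begin{defi}\label{def:gu}
The pair $(V,\in)$ is a \emph{Grothendieck universe} if the following hold internally.
\begin{enumerate}
\item[(G1)] If $|x|=|y|$ then $x=y$.
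\item[(G2)] If $P\subseteq V$ contains every $x$ with $|x|\subseteq P$, then $P=V$.
\item[(G3)] Subsets of small sets are small.
\item[(G4)] If $S$ is small, so is $\Pow S=\{x\mid |x|\subseteq S\}$.
\item[(G5)] If $S$ is small and $f\colon S\to V$, then $\bigcup_{s\in S}|f(s)|$ is small.
\item[(G6)] The set $Z$ is small, where $Z$ is the least set containing every $x$ with $|x|=\emptyset$ and every $x$ with $|x|=\{z\}$ for some $z\in Z$.
\end{enumerate}
A \emph{hierarchy} is a sequence $V_0\rightarrowtail V_1\rightarrowtail\cdots$ of Grothendieck universes in which each is a small transitive subset of the next, with the restricted membership relation.
\end{defi}

By (G1) we may identify a small set with its code. The empty set is small by (G6) and (G3), and singletons are small by (G4) and (G3). Hence $Z$ is the set of Zermelo numerals, and we identify it with $N$. Applying (G5) to $\{0,1\}\subseteq Z$ gives binary unions, and so Kuratowski pairs. Images, products and function spaces of small sets are then small as usual. By (G2), functions on $V$ may be defined by $\in$-recursion.

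\begin{lem}\label{lem:streicher}
A hierarchy of Grothendieck universes gives a hierarchy of universes in the sense of Streicher, each containing $\Omega\to1$ and $N\to1$.
\end{lem}

\begin{proof}
Take the pullbacks of the projection $\{(y,x)\mid y\in x\}\to V$. By (G1), a map $Y\to I$ is such a pullback exactly when there is a map $c\colon Y\to V$ sending each fibre injectively onto a small set. For a monomorphism, let $c$ be constant. For a composite, pair the two given maps. For a dependent product, send a section to the set of pairs that codes its graph. The fibrewise images are small by (G3)--(G5). Finally $\Omega\cong\Pow\{0\}$, $N\cong Z$, and $V_i$ is small in $V_{i+1}$.
\end{proof}

\subsection{Internal models}

A \emph{model of $\IZF$} in a topos is an object $M$ with a binary relation such that each axiom of $\IZF$ is valid when its quantifiers range over $M$. We interpret equality by the equality of $M$; a congruence can always be factored out. We do not require $M$ to contain all subsets of its elements, to be well-founded, or to have standard natural numbers.

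\subsection{Outline}

Let $\F$ be a small topos with a grounded hierarchy. In \S\ref{sec:glue} we lift the hierarchy to the Freyd cover of $\F$. No inaccessible cardinal is needed, because the rank of a lifted set is bounded by that of its image in $\F$.

The Freyd cover contains $\Set$ as a closed subtopos, but not as a dense one. In \S\ref{sec:mod} we pass to modified realizability and lift the hierarchy again. In \S\ref{sec:classical} we show that $\Set$ has now become dense, and that decidable sets of numbers have become recursive. These two facts turn any internal model of $\IZF$ into an $\omega$-model of $\ZF$. In \S\ref{sec:main} we carry out the construction inside a world that has none.

\section{Lifting a grounded universe to the Freyd cover}\label{sec:glue}

Let $\F$ be a small topos and put $\Gamma=\F(1,-)$. An object of the Freyd cover $\Gl(\F)$ consists of a set $X_0$, an object $X_1$ of $\F$, and a function $X_0\to\Gamma X_1$.

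We recall some standard facts~\cite[Part~II]{ls}. The category $\Gl(\F)$ is a topos and the projection $X\mapsto X_1$ is logical. The global elements of $X$ are the elements of $X_0$, and those of $N$ are the numerals. A subobject of $X$ is a subobject $S_1\rightarrowtail X_1$ together with a subset $S_0\subseteq X_0$ that maps into $\Gamma S_1$.

For sentences with global elements as parameters, validity in $\Gl(\F)$ obeys the following rules.
\begin{itemize}
\item The sentence $\bot$ is not valid. A disjunction is valid iff one disjunct is, and $\exists x\in X.\,\varphi(x)$ is valid iff $\varphi(x)$ is valid for some $x\in X_0$.
\item $\varphi\to\psi$ is valid iff its projection is valid in $\F$ and the validity of $\varphi$ implies that of $\psi$.
\item $\forall x\in X.\,\varphi(x)$ is valid iff its projection is valid in $\F$ and $\varphi(x)$ is valid for every $x\in X_0$.
\end{itemize}
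In particular, a $\Sigma^0_1$ sentence is valid iff it is true. Let $R$ be the subterminal object $(\emptyset,1)$. It is not valid, but its projection is. Hence
\begin{equation}\label{eq:R}
(\varphi\to R)\to R\ \text{ is valid}\quad\Longleftrightarrow\quad\varphi\ \text{ is valid}.
\end{equation}

\begin{con}
Let $V$ be a Grothendieck universe in $\F$. For $u,v\in\Gamma V$ write $u\prec v$ if $u\in v$ is valid in $\F$, and suppose that $\prec$ is well-founded. Define sets by recursion:
\[
H(v)=\Bigl\{(v,S)\Bigm| S\subseteq\textstyle\bigcup_{u\prec v}H(u)\Bigr\}.
\]
Let $\hat V$ be the object with $\hat V_0=\bigcup_vH(v)$ and $\hat V_1=V$, with structure map $(v,S)\mapsto v$. Membership on $\hat V$ is that of $V$ in the component $\hat V_1$. On $\hat V_0$, we put $y\in(v,S)$ iff $y\in S$.
\end{con}

\begin{prop}\label{prop:glue}
The object $\hat V$ is a Grothendieck universe. A grounded hierarchy in $\F$ lifts in this way to a hierarchy in $\Gl(\F)$.
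\end{prop}

\begin{proof}
The projection of each axiom is valid in $\F$, so it suffices to check the instances at global elements.

The extension of $(v,S)$ is the subobject $(S,|v|)$, which determines $v$ and $S$. This gives (G1). For (G2), let $(P_0,P_1)$ be a subobject satisfying the hypothesis. Then $P_1=V$ by (G2) in $\F$. Consequently $(v,S)\in P_0$ whenever $S\subseteq P_0$, and so $P_0=\hat V_0$ by induction along $\prec$.

Next we claim that a subobject $(S_0,S_1)$ of $\hat V$ is small as soon as $S_1$ is small in $\F$. Indeed, by (G1) there is $v\in\Gamma V$ with $|v|=S_1$. Each element of $S_0$ lies in $H(u)$ for some $u\prec v$, so $(v,S_0)\in H(v)$ is the required code.

Each of (G3)--(G6) asserts that a certain subobject is small. Its projection is small by the same axiom in $\F$, so these axioms follow from the claim. For a hierarchy, $\hat V_i$ is a transitive subobject of $\hat V_{i+1}$ by construction, and it is small by the claim.
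\end{proof}

\section{Lifting a universe along modified realizability}\label{sec:mod}

In this section $\B$ is any topos and $R$ is any subterminal object of $\B$. Every argument carried out in $\B$ is constructive.

\subsection{The modified realizability topos}

Let $\Sigma$ be the power object of $N$ in $\B$. Write $e\cdot n$ for Kleene application and $\pr{-,-}$ for a pairing bijection. For $p,q\in\Sigma$ and a proposition $\theta$, define
\begin{align*}
p\Rightarrow q&=\{e\mid \forall n\in p.\ e\cdot n\text{ is defined and lies in }q\}, &[\theta]&=\{n\mid\theta\},\\
p\vee q&=\{\pr{0,n}\mid n\in p\}\cup\{\pr{1,n}\mid n\in q\}, & jp&=p\vee[R],
\end{align*}
and $p\wedge q=\{\pr{n,m}\mid n\in p,\ m\in q\}$. A \emph{predicate} on $X\in\B$ is a map $X\to\Sigma$. We write $\varphi\vdash\psi$ if some global element of $N$ lies in $\varphi(x)\Rightarrow\psi(x)$ for all $x$, internally in $\B$.

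This is the effective tripos over $\B$, and $j$ is a closed local operator on it. We write $\Mod(\B,R)$ for the corresponding subtopos. We use the following standard description~\cite{hjp,pitts,bvo,vo08}.
\begin{enumerate}
\item[(M1)] There is a left exact functor $\nabla\colon\B\to\Mod(\B,R)$. Every subobject of $\nabla X$ is presented by a predicate on $X$, and inclusion is given by $\varphi\vdash j\psi$. For $S\subseteq X$, the subobject $\nabla S$ is presented by $[x\in S]$.
\item[(M2)] Falsity, conjunction, disjunction and implication are presented by $\emptyset$, $\varphi\wedge\psi$, $\varphi\vee\psi$ and $\varphi\Rightarrow j\psi$. For inhabited $X$, the quantifiers over $\nabla X$ are presented by $\bigcup_x\varphi(x)$ and $\bigcap_xj\varphi(x)$.
\item[(M3)] Evaluation induces an epimorphism from $\nabla(\Sigma^X)$ to the power object of $\nabla X$.
\item[(M4)] An object is an $X\in\B$ with a partial equivalence predicate $\sim$. The natural numbers object is $N$ with $(n\sim m)=\{n\mid n=m\}$.
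\end{enumerate}
Call $\psi$ \emph{closed} if $j\psi\vdash\psi$. Implications into closed predicates are closed, as are their intersections over inhabited objects, so we omit $j$ in those positions. When the conclusion of an entailment is closed, we may also omit $j$ from its hypotheses.

We apply maps of $\B$ to elements of $\nabla X$ without mentioning $\nabla$.

\subsection{Names}

Fix a Grothendieck universe $V$ in $\B$.

\begin{con}
In $\B$, let $A$ be the least subset of $V$ that contains every small subset of $N\times A$. Its elements are called \emph{names}. Each name $x$ is a small subset of $N\times A$, and the set $\dom x=\{y\mid\exists n.\,(n,y)\in x\}$ is small. We may use induction and recursion along $y\in\dom x$.

Let $D$ be the set of small subsets of $A$. For $d\in D$ put $d^+=\Pow(N\times d)$, which is again in $D$.

In $\Mod(\B,R)$, let $\eps$ be the relation on $\nabla A$ presented by
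\[
\rl{y\eps x}=\{n\mid(n,y)\in x\}.
\]
For $d\in\nabla D$, write $\nabla d$ for the subset of $\nabla A$ presented by $[y\in d]$. Similarly, each $t\in\nabla V$ determines a subset $\nabla t\subseteq\nabla V$.
\end{con}

\begin{lem}\label{lem:names}
The following hold in $\Mod(\B,R)$.
\begin{enumerate}
\item The relation $\eps$ admits induction for all subsets of $\nabla A$.
\item If $y\eps x$ then $y\in\nabla\dom x$.
\item For $d\in\nabla D$ and $S\subseteq\nabla d$, there is $x\in\nabla d^+$ with $S=\{y\mid y\eps x\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (M3), it suffices to treat subsets presented by some $\varphi\in\Sigma^A$, with realizers that do not depend on $\varphi$.

For (1), suppose that
\[
h\in\bigcap_x\Bigl(\bigcap_y\bigl(\rl{y\eps x}\Rightarrow j\varphi(y)\bigr)\Rightarrow j\varphi(x)\Bigr).
\]
By the recursion theorem, compute from $h$ an index $e$ with $e\cdot n\simeq h\cdot e$ for all $n$. Induction on names in $\B$ shows that $h\cdot e$ is defined and lies in $j\varphi(x)$ for every $x$.

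Statement (2) is realized by the identity. For (3), take $x=\{(n,y)\mid y\in d,\ n\in\varphi(y)\}$. Then $\rl{y\eps x}=\varphi(y)\cap[y\in d]$, which is uniformly equivalent to $\varphi(y)\wedge[y\in d]$.
\end{proof}

\begin{con}
In $\Mod(\B,R)$, let $\approx$ be the greatest bisimulation on $(\nabla A,\eps)$. Thus $\approx$ is an equivalence relation, and $x\approx x'$ holds exactly when each $\eps$-member of either is $\approx$-related to an $\eps$-member of the other. Let $q\colon\nabla A\to\tilde V$ be the quotient map, and define membership on $\tilde V$ by
\[
|qx|=\{qy\mid y\eps x\}.
\]
\end{con}

\begin{lem}\label{lem:easy}
The object $\tilde V$ satisfies all the axioms of a Grothendieck universe other than \textup{(G5)}. Moreover:
\begin{enumerate}
\item a subset of $\tilde V$ is small iff it is contained in $q(\nabla d)$ for some $d\in\nabla D$;
\item if $|v|\subseteq q(\nabla d)$ then $v\in q(\nabla d^+)$.
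\end{enumerate}
\end{lem}

\begin{proof}
Axiom (G1) holds by the choice of $\approx$, and (G2) follows from Lemma~\ref{lem:names}(1).

Every small set is contained in some $q(\nabla d)$ by Lemma~\ref{lem:names}(2). Conversely, let $S\subseteq q(\nabla d)$. Applying Lemma~\ref{lem:names}(3) to $q^{-1}S\cap\nabla d$ gives $x\in\nabla d^+$ with $|qx|=S$. This proves (1), and with (G1) it proves (2). Axioms (G3) and (G4) follow.

For (G6), let $d\in D$ consist of the names obtained from $\emptyset$ by iterating $\sigma(y)=\{(0,y)\}$. In $\Mod(\B,R)$, the name $\emptyset$ has no $\eps$-members, and $z\eps\sigma(y)$ holds iff $z=y$. As $\nabla d$ contains $\emptyset$ and is closed under $\sigma$, we have $Z\subseteq q(\nabla d)$.
\end{proof}

\subsection{Bounding ranks without Collection}

The usual proof of (G5) collects, for each argument of a function, a name for its value. We cannot do so, because those names are not unique and $V$ need not satisfy Collection. We instead intersect all the rank bounds that share a realizer. The intersection is canonical, so Replacement applies to it.

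\begin{con}
In $\B$, define $\rl{y\le t}\in\Sigma$, for $y\in A$ and $t\in V$, by recursion on $y$:
\[
\rl{y\le t}=\bigcap_{z\in A}\Bigl(\rl{z\eps y}\Rightarrow j\bigcup_{s\in t}\rl{z\le s}\Bigr).
\]
This predicate is closed, and $t\subseteq t'$ implies $\rl{y\le t}\subseteq\rl{y\le t'}$. The relation that it presents satisfies
\begin{equation}\label{eq:le}
y\le t\quad\Longleftrightarrow\quad\forall z\eps y.\ \exists s\in\nabla t.\ z\le s .
\end{equation}
Also define in $\B$, by recursion,
\[
\rho(y)=\{\rho(z)\mid z\in\dom y\},\qquad A_t=\bigcup_{s\in t}A_s^+,\qquad C_t=\bigcup_{s\in t}\Pow C_s .
\]
These sets are small by (G4) and (G5), and $A_t\in D$.
\end{con}

\begin{lem}\label{lem:rank}
In $\Mod(\B,R)$:
\begin{enumerate}
\item $y\le\rho(y)$;
\item if $y\approx y'$ and $y\le t$, then $y'\le t$;
\item if $y\le t$, then $|qy|\subseteq q(\nabla A_t)$.
\end{enumerate}
\end{lem}

\begin{proof}
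Each statement is proved by $\eps$-induction on $y$, using \eqref{eq:le}.

For (1), if $z\eps y$ then $z\in\nabla\dom y$, so $\rho(z)\in\nabla\rho(y)$; and $z\le\rho(z)$ by induction.

For (2), each $z'\eps y'$ is bisimilar to some $z\eps y$. There is $s\in\nabla t$ with $z\le s$, and then $z'\le s$ by induction.

For (3), let $z\eps y$ and take $s\in\nabla t$ with $z\le s$. By induction and Lemma~\ref{lem:easy}(2), $qz\in q(\nabla A_s^+)\subseteq q(\nabla A_t)$.
\end{proof}

We now work in $\B$. For an inhabited subset $Y\subseteq V$, not necessarily small, put
\[
m(Y)=\bigcap_{t\in Y}C_t .
\]
This set is small by (G3). If every $t\in Y$ has an element in $Y'$, then
\begin{equation}\label{eq:m}
m(Y')\in m(Y).
\end{equation}
Indeed, given $t\in Y$, take $s\in t$ with $s\in Y'$. Then $m(Y')\subseteq C_s$, so $m(Y')\in\Pow C_s\subseteq C_t$.

\begin{lem}\label{lem:key}
In $\B$, if $Y\subseteq V$ is inhabited and $e\in\rl{y\le t}$ for every $t\in Y$, then $e\in\rl{y\le m(Y)}$.
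\end{lem}

\begin{proof}
We use induction on $y$, for all $e$ and $Y$ at once. Let $(n,z)\in y$. We must show that $e\cdot n$ is defined and lies in $j\bigcup_{s\in m(Y)}\rl{z\le s}$.

Since $Y$ is inhabited, $e\cdot n$ is defined and has the form $\pr{i,k}$ with $i\in\{0,1\}$. The numbers $i$ and $k$ do not depend on $t$. If $i=1$ then $R$ holds, so $e\cdot n$ lies in $jp$ for every $p$.

If $i=0$, then every $t\in Y$ has an element in
\[
Y'=\{s\in V\mid k\in\rl{z\le s}\}.
\]
In particular $Y'$ is inhabited. The inductive hypothesis gives $k\in\rl{z\le m(Y')}$, and $m(Y')\in m(Y)$ by \eqref{eq:m}.
\end{proof}

\begin{cor}\label{cor:bound}
In $\Mod(\B,R)$, for each $d\in\nabla D$ and $\Psi\subseteq\nabla A\times\nabla V$, there is $t^*\in\nabla V$ such that for all $x\in\nabla d$ and $y\in\nabla A$,
\[
\bigl(\exists t.\,\Psi(x,t)\bigr)\wedge\bigl(\forall t.\,\Psi(x,t)\to y\le t\bigr)\ \Longrightarrow\ y\le t^*.
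\]
\end{cor}

\begin{proof}
By (M3) we may suppose that $\Psi$ is presented by $\psi\in\Sigma^{A\times V}$. In $\B$, put $Y(x,r)=\{t\mid r\in\psi(x,t)\}$, and define
\[
t^*=\bigcup\bigl\{m(Y(x,r))\bigm|(x,r)\in d\times N,\ Y(x,r)\text{ inhabited}\bigr\}.
\]
The index set is small by (G3), so $t^*$ is small by (G5).

Suppose that $x\in d$, that $r\in\bigcup_t\psi(x,t)$, and that $h\in\bigcap_t(\psi(x,t)\Rightarrow\rl{y\le t})$. Then $Y(x,r)$ is inhabited, and $h\cdot r\in\rl{y\le t}$ for every $t\in Y(x,r)$. By Lemma~\ref{lem:key},
\[
h\cdot r\in\rl{y\le m(Y(x,r))}\subseteq\rl{y\le t^*}.
\]
The conclusion is closed, so the operation $\pr{r,h}\mapsto h\cdot r$ realizes the implication.
\end{proof}

\subsection{The lifted universe}

\begin{thm}\label{thm:mod}
The object $\tilde V$ is a Grothendieck universe in $\Mod(\B,R)$. A hierarchy in $\B$ lifts in this way to a hierarchy in $\Mod(\B,R)$.
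\end{thm}

\begin{proof}
Only (G5) remains. Let $S\subseteq q(\nabla d)$ and $f\colon S\to\tilde V$. Apply Corollary~\ref{cor:bound} to
\[
\Psi(x,t)\ :\Longleftrightarrow\ qx\in S\ \wedge\ \exists y.\ qy=f(qx)\wedge y\le t
\]
to obtain $t^*$. Given $s\in S$, take $x\in\nabla d$ with $qx=s$ and take $y$ with $qy=f(s)$. By Lemma~\ref{lem:rank}(1), $\Psi(x,\rho(y))$ holds. By Lemma~\ref{lem:rank}(2), $\Psi(x,t)$ implies $y\le t$. Hence $y\le t^*$, and Lemma~\ref{lem:rank}(3) gives $|f(s)|\subseteq q(\nabla A_{t^*})$. So $\bigcup_{s\in S}|f(s)|$ is small by Lemma~\ref{lem:easy}(1).

For a hierarchy, let $A^{(i)}$ be the set of names in $V_i$. It is a subset of $A^{(i+1)}$ that is closed under $\dom$, so $\nabla A^{(i)}$ is closed under $\eps$-members. The greatest bisimulation on $\nabla A^{(i)}$ is therefore the restriction of that on $\nabla A^{(i+1)}$. Thus $\tilde V_i$ is the transitive subset $q(\nabla A^{(i)})$ of $\tilde V_{i+1}$. It is small by Lemma~\ref{lem:easy}(1), because $A^{(i)}$ is small in $V_{i+1}$.
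\end{proof}

\section{The classical part of the lifted topos}\label{sec:classical}

We now specialise to $\B=\Gl(\F)$ and $R=(\emptyset,1)$, and write $\E(\F)=\Mod(\B,R)$.

\subsection{Sets as double negation sheaves}

Write $\inh p$ for the proposition $\exists n.\,n\in p$. For a predicate $\varphi$ on $X$, let
\[
\varphi^\circ=\{x\in X_0\mid\inh\varphi(x)\text{ is valid in }\B\}.
\]

\begin{prop}\label{prop:dense}
The $\neg\neg$-sheaves of $\E(\F)$ form a category equivalent to $\Set$. Sheafification sends $(X,\sim)$ to the subquotient of $X_0$ determined by $\sim^\circ$, and sends the subobject presented by $\varphi$ to the subset determined by $\varphi^\circ$.
\end{prop}

\begin{proof}
The negation of $\varphi$ is presented by $\varphi\Rightarrow j\emptyset$. This is equivalent to $[\inh\varphi\to R]$. In one direction, applying a realizer to any element of $\varphi$ yields an element of $j\emptyset$, so $R$ holds. In the other, use the constant function with value $\pr{1,0}$.

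It follows that $\neg\neg\psi$ is presented by $[(\inh\psi\to R)\to R]$. So $\varphi$ entails $\neg\neg\psi$ exactly when
\[
\forall x.\ \inh\varphi(x)\to\bigl((\inh\psi(x)\to R)\to R\bigr)
\]
is valid in $\B$. The projection of this sentence is always valid in $\F$. By \eqref{eq:R}, the sentence is therefore valid iff $\varphi^\circ\subseteq\psi^\circ$.

Every subset $S\subseteq X_0$ is of the form $\varphi^\circ$: take $\varphi(x)=[x\in(S,X_1)]$. Hence the $\neg\neg$-subtripos sends $X$ to the power set of $X_0$. Its topos consists of sets $X_0$ with partial equivalence relations, and functional relations between them. This category is equivalent to $\Set$, since every set occurs as some $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Apply Proposition~\ref{prop:glue}, Theorem~\ref{thm:mod} and Proposition~\ref{prop:dense} to the given small topos.
\end{proof}

Write $a\colon\E(\F)\to\Set$ for sheafification. It preserves finite limits, finite unions and the natural numbers object, and $aX=\emptyset$ only if $X\cong0$. On $\neg\neg$-closed subobjects it also preserves implication and universal quantification.

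\subsection{Decidable sets are recursive}

\begin{lem}\label{lem:ct}
Let $K$ be a complemented subobject of $X\times N$ in $\E(\F)$. For each $\xi\in aX$, the set $\{n\mid(\xi,n)\in aK\}$ is recursive.
\end{lem}

\begin{proof}
Let $\delta_0$ and $\delta_1$ present $K$ and its complement. Since these cover $X\times N$, there is a numeral $e$ realizing
\[
(x\sim x)\wedge\{n\}\ \vdash\ j\bigl(\delta_0(x,n)\vee\delta_1(x,n)\bigr).
\]
Represent $\xi$ by $x\in X_0$, and choose a numeral $k$ for which $k\in(x\sim x)$ is valid in $\B$.

Fix $n\in\mathbb N$. By the rules for validity in \S\ref{sec:glue}, the computation $e\cdot\pr{k,n}$ really terminates. As $R$ is not valid, its value is $\pr{0,\pr{i,l}}$, where $l\in\delta_i(x,n)$ is valid. Thus $(x,n)\in\delta_i^\circ$. The sets $\delta_0^\circ$ and $\delta_1^\circ$ are disjoint, so $i$ decides whether $(\xi,n)\in aK$.
\end{proof}

\section{Non-existence of internal models}\label{sec:main}

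\subsection{From an internal model to an $\omega$-model}

Let $M$ be a model of $\IZF$ in $\E(\F)/I$, where $I\not\cong0$. Choose $i\in aI$. For an object $X$ over $I$, write $a_iX$ for the fibre of $aX$ over $i$. The functor $a_i$ has the preservation properties listed above for $a$.

Let $\omega_M\subseteq M$ be the object of natural numbers of the model. Its zero and successor define, by recursion, a map $\nu\colon I\times N\to\omega_M$ over $I$. The next lemma is the argument of Tennenbaum and McCarty~\cite{mccarty88}.

\begin{lem}\label{lem:tennenbaum}
The function $a_i\nu\colon\mathbb N\to a_i\omega_M$ is surjective.
\end{lem}

\begin{proof}
Let $\theta(x,n)$ be the primitive recursive formula stating that $n\cdot n$ halts with value $0$ within $x$ steps. As $\IZF$ proves $\theta$ decidable, the subobject
\[
K=\{(x,n)\mid M\models\theta(x,\nu n)\}\subseteq\omega_M\times N
\]
is complemented. Suppose that $\xi\in a_i\omega_M$ is not in the image of $a_i\nu$. By Lemma~\ref{lem:ct}, the set $K_\xi=\{n\mid(\xi,n)\in aK\}$ is recursive.

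If $n\cdot n$ halts with value $0$ in $k$ steps, then $\IZF$ proves
\[
\forall x\in\omega.\ x=\bar0\vee\dots\vee x=\bar k\vee\theta(x,\bar n).
\]
Since $a_i$ preserves finite unions, $n\in K_\xi$. If $n\cdot n$ halts with value $1$, then $\IZF$ proves $\forall x\in\omega.\,\neg\theta(x,\bar n)$, so $n\notin K_\xi$. Thus $K_\xi$ separates two recursively inseparable sets, which is impossible.
\end{proof}

We need the double negation interpretation of $\ZF$ in $\IZF$. It is due to Friedman~\cite{friedman} and Powell~\cite{powell}, and we use the form given by Grayson's Heyting-valued models~\cite{grayson}.

\begin{prop}\label{prop:grayson}
To each sentence $\sigma$ of set theory one can assign a sentence $\sigma^*$, and to each formula $\varphi(x)$ a formula $\varphi^\dagger(n)$, so that $\IZF$ proves:
\begin{enumerate}
\item $\neg\neg\sigma^*\to\sigma^*$ and $\forall n\in\omega.\,\neg\neg\varphi^\dagger(n)\to\varphi^\dagger(n)$;
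\item $\neg\bot^*$ and $(\sigma\to\tau)^*\leftrightarrow(\sigma^*\to\tau^*)$;
\item $\sigma^*$, whenever $\sigma$ is a theorem of $\ZF$;
\item $\varphi(\bar n)^*\leftrightarrow\varphi^\dagger(\bar n)$ for each $n$, and $(\forall x\in\omega.\,\varphi(x))^*\leftrightarrow\forall n\in\omega.\,\varphi^\dagger(n)$.
\end{enumerate}
\end{prop}

Here $\sigma^*$ says that $\sigma$ has value $1$ in the model over the complete Boolean algebra of $\neg\neg$-stable truth values, and $\varphi^\dagger(n)$ says the same of $\varphi(\check n)$.

\begin{thm}[in $\ZFC$]\label{thm:omega}
Let $\F$ be a small topos. If $\E(\F)/I$ contains a model of $\IZF$ for some $I\not\cong0$, then $\ZF$ has an $\omega$-model.
\end{thm}

\begin{proof}
Keep the notation above. The interpretation in $M$ of a sentence $\sigma^*$ is a $\neg\neg$-closed subobject of $I$. Let $T$ be the set of those $\sigma$ for which the sheafification of this subobject contains $i$.

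Intuitionistic logic is sound in a topos. So by Proposition~\ref{prop:grayson}(2,3), the set $T$ contains every theorem of $\ZF$, is closed under modus ponens, and does not contain $\bot$.

Suppose that $\varphi(\bar n)\in T$ for every $n$. Let $P\subseteq\omega_M$ be the $\neg\neg$-closed subobject defined by $\varphi^\dagger$. By Proposition~\ref{prop:grayson}(4), $a_iP$ contains the image of $a_i\nu$. By Lemma~\ref{lem:tennenbaum}, it is therefore all of $a_i\omega_M$. Since $a_i$ preserves universal quantification of closed subobjects, the sentence $\forall x\in\omega.\,\varphi(x)$ lies in $T$.

Thus $T$ is a consistent theory in a countable language that is closed under the $\omega$-rule. By the $\omega$-completeness theorem of Henkin and Orey~\cite[\S2.2]{ck}, such a theory has an $\omega$-model.
\end{proof}

\subsection{Choosing the base}

Let $\mathbb T$ be the intuitionistic higher-order theory of a natural numbers object and a hierarchy of Grothendieck universes. It is recursively axiomatised. Let $\F_{\mathbb T}$ be its syntactic topos~\cite{ls}, which is countable.

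\begin{lem}\label{lem:grounded}
The statement that the hierarchy of $\F_{\mathbb T}$ is grounded is equivalent to a $\Pi^1_1$ sentence. It is true if there are infinitely many inaccessible cardinals.
\end{lem}

\begin{proof}
A global element of $V_i$ is represented by a formula $\alpha(x)$ such that $\mathbb T$ proves $\exists!x.\,\alpha(x)$. Groundedness says that for no $i$ is there a sequence $(\alpha_n)$ of such formulas for which $\mathbb T$ proves every sentence
\[
\forall x,y.\ \alpha_n(x)\wedge\alpha_{n+1}(y)\to y\in x .
\]
This is $\Pi^1_1$. Inaccessible cardinals give a model of $\mathbb T$ in $\Set$, where such a sequence would define an infinite descending chain of sets.
\end{proof}

The last ingredient is the second incompleteness theorem for $\omega$-models, which goes back to Friedman (see~\cite[\S VIII.5]{simpson}). We include the short proof.

\begin{lem}\label{lem:goedel}
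If $\ZFC$ has an $\omega$-model, then it has one in which $\ZF$ has no $\omega$-model.
\end{lem}

\begin{proof}
Write $\Box\sigma$ for the $\Pi^1_1$ sentence saying that $\sigma$ holds in every countable $\omega$-model of $\ZFC$. True $\Pi^1_1$ sentences hold in all $\omega$-models, so $\ZFC$ proves $\Box\sigma\to\Box\Box\sigma$. Choose $\gamma$ such that $\ZFC$ proves $\gamma\leftrightarrow\neg\Box\gamma$. Then $\ZFC$ proves $\Box\gamma\to\Box\bot$.

Suppose that every countable $\omega$-model satisfies $\neg\Box\bot$. Then each satisfies $\neg\Box\gamma$, and hence $\gamma$. So $\Box\gamma$ is true, and therefore holds in each of them. This is a contradiction, since at least one exists.

So some $\omega$-model satisfies $\Box\bot$. In it $\ZF$ has no $\omega$-model, because a countable elementary submodel of the constructible part of one would be a countable $\omega$-model of $\ZFC$.
\end{proof}

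\begin{proof}[Proof of Theorem~\ref{thm:main}]
An inaccessible cardinal gives an $\omega$-model of $\ZFC$. By Lemma~\ref{lem:goedel}, there is an $\omega$-model $\mathfrak M$ of $\ZFC$ in which $\ZF$ has no $\omega$-model. By Lemma~\ref{lem:grounded}, the groundedness of $\F_{\mathbb T}$ is a true $\Pi^1_1$ sentence, so it holds in $\mathfrak M$.

Let $\E$ be the category $\E(\F_{\mathbb T})$ as computed in $\mathfrak M$. By Proposition~\ref{prop:glue} and Theorem~\ref{thm:mod}, applied in $\mathfrak M$, it is a topos with a hierarchy of Grothendieck universes. These properties quantify only over natural numbers and over the objects and arrows of $\E$, so they also hold externally. Lemma~\ref{lem:streicher} gives the required universes.

Suppose that $\E/I$ contains a model of $\IZF$, with $I\not\cong0$. Being an $\omega$-model, $\mathfrak M$ has the same formulas and axioms as we do, and interprets them in $\E/I$ as we do. So $\mathfrak M$ also regards this structure as a model of $\IZF$. By Theorem~\ref{thm:omega}, $\ZF$ has an $\omega$-model in $\mathfrak M$, contrary to the choice of $\mathfrak M$.
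\end{proof}

\begin{cor}\label{cor:free}
Under the same hypothesis, the free topos with a hierarchy of Grothendieck universes contains no model of $\IZF$. Nor does any other topos that admits a logical functor to $\E$.
\end{cor}

\begin{proof}
Logical functors preserve models of first-order theories, and $\E$ is a non-degenerate model of $\mathbb T$.
\end{proof}

\section{Conclusions and future work}

Streicher's question has a negative answer, even for infinitely many universes that satisfy second-order Replacement. The proof uses large cardinals only to know that $\ZFC$ has an $\omega$-model and that $\F_{\mathbb T}$ is grounded. Two related questions remain open here.

\subsection{Consistency strength}

We have excluded models, but we have not excluded a proof of consistency. The sentence $\mathrm{Con}(\ZF)$ is valid in $\E$, since it is a negative arithmetical sentence that is true in $\mathfrak M$. We do not know whether $\mathbb T$ proves it. This is the topos-theoretic form of the problem of removing excluded middle from Carneiro's consistency theorem~\cite{carneiro}. It is also closely related to the comparison of Replacement and Collection in~\cite{fs}.

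\subsection{Universes with descent}

Streicher also considers an optional descent axiom, under which a map is small whenever it is small locally. We have not shown that the universes of $\E$ satisfy it. We do not know whether every topos with a universe satisfying descent contains a model of $\IZF$.

\end{document}
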